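\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\Hn}{\mathbb{H}^{n+1}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\vphi}{\varphi}
\newcommand{\dv}{\,d\mathrm{vol}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[The Trace Formula for Phase Shifts in Hyperbolic Space]{A Short Proof of the Trace Formula for High Energy Scattering Phase Shifts in Hyperbolic Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

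\begin{abstract}
We give an elementary proof of S\'a Barreto's trace formula, which expresses the high energy distribution of the phase shifts of a Schr\"odinger operator on hyperbolic space through the geodesic $X$-ray transform of the potential. H\"older's and Bessel's inequalities replace complex interpolation, and dominated convergence replaces the pseudodifferential calculus. The proof covers bounded potentials with any exponential rate of decay, gives the optimal order of vanishing for the test function, and corrects a normalizing constant in the original statement.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A wave of large frequency $\la$ passes through a bounded potential $V$ almost undeflected, but its phase changes by about $-\frac1{2\la}\int V$, where the integral is taken along its path. The phase shifts, which are the arguments of the eigenvalues of the scattering matrix, should therefore be distributed like the values of the $X$-ray transform of $-V/2\la$.

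In Euclidean space this is a theorem of Bulger and Pushnitski \cite{BP}, who built on the fixed energy results of Birman and Yafaev \cite{BY}. Potentials comparable to the energy lead to a different law, see Gell-Redman, Hassell and Zelditch \cite{GHZ}. S\'a Barreto \cite{SB} proved the analogue of the theorem of \cite{BP} in hyperbolic space, and we know of no other proof of his result.

The arguments in \cite{BP,SB} replace the scattering matrix by its Born approximation, compute the traces of the powers of that operator, and finish with the Weierstrass theorem. We keep this plan. Most of \cite{SB} is devoted to two steps in it. The first is a family of Schatten--von Neumann estimates, obtained from the Plancherel theorem, Sobolev estimates and two complex interpolations. The second is the identification of the Born approximation as a semiclassical pseudodifferential operator on the sphere, which requires several full asymptotic expansions.

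We replace the first step by Lemma \ref{schatten}, whose short proof adapts that of the Berezin--Lieb inequality \cite{Ber,Lieb}; see \cite{CM} for other uses of this inequality in Szeg\H{o} theorems. We dispense with the second step by rescaling the integral that gives the trace and passing to the limit, in the spirit of Kac, Murdock and Szeg\H{o} \cite{Kac,KMS}.

The only result about hyperbolic scattering that we quote is the classical formula for the free resolvent. The high energy resolvent bound, which \cite{SB} takes from Guillarmou \cite{Gui}, is proved here with an energy functional of the kind used by Cardoso and Vodev \cite{CV} and Datchev \cite{Dat}.

\section{The Statement of the Main Result}

Let $n\ge1$, and let $\Hn$ be the unit ball of $\R^{n+1}$ with the metric $g_0=4\,dw^2/(1-|w|^2)^2$ and the positive Laplacian $\Delta_{g_0}$. We write
\[
r=d_{g_0}(0,w),\qquad x=e^{-r}=\frac{1-|w|}{1+|w|},\qquad H=\Delta_{g_0}-\frac{n^2}4 .
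\]
The volume element is $d\mathrm{vol}=\sinh^n r\,dr\,d\theta$, where $d\theta$ is the measure of the round unit sphere $\Sn$. Throughout,
\[
0<h\le1,\qquad \la=1/h,\qquad s=\tfrac n2+i\la,\qquad \bar s=n-s .
\]

Let $V\in x^mL^\infty(\Hn)$ be real valued, with $m>0$. The scattering matrix $\cA_V$ sends $u_-$ to $u_+$ whenever
\begin{equation}\label{expansion}
(H+V-\la^2)u=0,\qquad u\sim x^{s}u_-(\theta)+x^{n-s}u_+(\theta)\quad\text{as }x\to0 .
\end{equation}
The meaning of this expansion for rough $V$ is recalled in Section \ref{sec-born}. The relative scattering matrix is $\cT_V=\cA_V\cA_0^{-1}$. We will see that for small $h$ it is unitary on $L^2(\Sn)$ and that $\cT_V-I$ is compact. Let $e^{i\kappa_j(h)}$, with $\kappa_j(h)\in[-\pi,\pi)$, be its eigenvalues, repeated according to multiplicity, and put
\[
\langle\mu_h,f\rangle=(2\pi h)^n\sum_j f\Bigl(\frac{\kappa_j(h)}h\Bigr).
\]
We parametrize the geodesic $X$-ray transform as in \cite{SB}:
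\begin{equation}\label{xray}
X(V)(\xi,\theta)=\int_{-\infty}^{-1/2}V\Bigl(\theta+\frac{t\theta+\xi}{t^2+|\xi|^2}\Bigr)\frac{2\,dt}{|1+2t|},
\qquad \theta\in\Sn,\quad \xi\in\theta^\perp\simeq\R^n .
\end{equation}

\begin{theorem}\label{main}
Let $m>0$ and let $V\in x^mL^\infty(\Hn)$ be real valued. Let $p>n/m$ be an integer, and let $f(t)=t^pf_0(t)$ with $f_0\in C^0(\R)$. Then
\begin{equation}\label{limit}
\lim_{h\to0}\langle\mu_h,f\rangle=\int_{\Sn}\int_{\theta^\perp}f\Bigl(-\frac12X(V)\Bigl(\frac\xi2,\theta\Bigr)\Bigr)\,d\xi\,d\theta .
\end{equation}
In particular, $p=1$ is allowed when $V$ is bounded and has compact support. If $\nu$ is the image of $d\xi\,d\theta$ under $-\frac12X(V)(\frac\xi2,\theta)$, then $\langle\mu_h,f\rangle\to\int f\,d\nu$ for all $f\in C_0^\infty(\R\setminus0)$.
\end{theorem}

\subsection{Comparison with the Original Statement}
Theorem 3.1 of \cite{SB} assumes $m>1$ and $p>(2n-1)/(m-1)$, and these conditions imply ours. The condition $p>n/m$ cannot be weakened: otherwise the right side of \eqref{limit} diverges for $V=x^m$ and $f(t)=t^p$, as we check at the end of Section \ref{sec-xray}.

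The formula is printed in \cite{SB} with $-2^{n-1}$ in place of $-\frac12$, and that constant has to be corrected. For $V\in C_0^\infty(\Hn)$ and $f(t)=t$, equations \eqref{limit} and \eqref{santalo} give the limit $-\frac12|\Sn|\int V\dv$, whereas the printed formula gives $2^n$ times this value. The discrepancy is one of normalization. With the present choice of $x$, Green's formula produces the boundary measure $2^{-n}d\theta$ rather than $d\theta$; see the proof of \eqref{stone}. The constant $-\frac12$ is also the Euclidean one \cite{BP}.

\section{An Outline of the Proof}

Section \ref{sec-scat} is standard scattering theory, included with proofs to fix the constants and to cover rough potentials. It shows that, for a suitably normalized Poisson operator $\cP$, the leading part of $(\cT_V-I)/ih$ is $-Q_h(V)$. We compare this operator with the function $-a_V$, where
\begin{equation}\label{Qa}
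Q_h(U)=\cP^*U\cP,\qquad a_U(\theta,\xi)=\frac12X(U)\Bigl(\frac\xi2,\theta\Bigr).
\end{equation}
The theorem then comes down to
\begin{equation}\label{moments}
\lim_{h\to0}\,(2\pi h)^n\Tr Q_h(U)^k=\int_{\Sn}\int_{\theta^\perp}a_U^k\,d\xi\,d\theta .
\end{equation}
For $U\in C_0^\infty$ this follows from dominated convergence (Section \ref{sec-smooth}). By H\"older's inequality (Sections \ref{sec-xray} and \ref{sec-schatten}), both the normalized trace and the integral are continuous in $U$, uniformly in $h$, with respect to the norm
\[
N_{k,\eps}(U)=\Bigl(\int_{\Hn}|x^{-\eps}U|^k\,x^\eps\dv\Bigr)^{1/k},\qquad k\ge1,\quad\eps>0 .
\]
This is an integral norm, so a single approximation removes both the smoothness and the compact support (Section \ref{sec-general}).

Constants $C$ never depend on $h$. Unlabelled norms $\|\cdot\|$ are $L^2$ norms or operator norms, and inner products are linear in the first factor.

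\section{The Geodesic $X$-Ray Transform and the Poisson Kernel}\label{sec-xray}

Let
\[
P(w,\theta)=\frac{1-|w|^2}{|w-\theta|^2},\qquad w\in\Hn,\quad\theta\in\Sn .
\]
Since $1-|w|\le|w-\theta|\le1+|w|$, we have $|\log P|\le r$.

\begin{lemma}\label{coordinates}
Fix $\theta\in\Sn$, and let $\nabla_\theta$ be the gradient on the sphere. The functions $y=P(w,\theta)$ and $\xi=\nabla_\theta\log P(w,\theta)$ are coordinates identifying $\Hn$ with $(0,\infty)\times\theta^\perp$. In these coordinates
\[
g_0=\frac{dy^2+d\xi^2}{y^2},\qquad a_U(\theta,\xi)=\frac12\int_0^\infty U(y,\xi)\,\frac{dy}y .
\]
\end{lemma}

\begin{proof}
Consider the inversion $z=(w-\theta)/|w-\theta|^2$, and put $t=\langle z,\theta\rangle$. Differentiating $\log P$ shows that $\xi$ is the component of $2z$ orthogonal to $\theta$, so $z=t\theta+\xi/2$. From $w=\theta+z/|z|^2$ we get $1-|w|^2=-(1+2t)/|z|^2$. Thus the ball corresponds to $\{t<-\frac12\}$, and $y=-(1+2t)$. As $dw^2=dz^2/|z|^4$, we find $g_0=4\,dz^2/y^2=(dy^2+d\xi^2)/y^2$. The formula for $a_U$ is \eqref{xray} with $t$ expressed in terms of $y$.
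\end{proof}

In particular $P^n\dv=y^{-1}dy\,d\xi$, so for $U\in C_0^\infty(\Hn)$ and $v\in\theta^\perp$,
\begin{equation}\label{slice}
\frac12\int_{\Hn}U\,P^n\,e^{-i\langle v,\nabla_\theta\log P\rangle}\dv
=\int_{\theta^\perp}a_U(\theta,\xi)e^{-i\langle v,\xi\rangle}\,d\xi=:\widehat a_U(\theta,v).
\end{equation}
For $v=0$ this also holds for every measurable $U\ge0$. The function $y^n$ is $g_0$-harmonic, so $\int P(w,\theta)^nd\theta$ is radial and harmonic, hence constant. It follows that
\begin{equation}\label{santalo}
\int_{\Sn}P(w,\theta)^n\,d\theta=|\Sn|,\qquad \iint a_U\,d\xi\,d\theta=\frac{|\Sn|}2\int_{\Hn}U\dv .
\end{equation}
Since $|\log y|\le r$, we have $a_{x^\eps}\le1/\eps$. H\"older's inequality along each geodesic gives $|a_U|^k\le\eps^{1-k}a_{U_1}$, where $U_1=|x^{-\eps}U|^kx^\eps$. By \eqref{santalo},
\begin{equation}\label{classical}
\|a_U\|_{L^k(d\xi\,d\theta)}\le C_{k,\eps}\,N_{k,\eps}(U).
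\end{equation}

Finally, the origin has coordinates $(1,0)$, so $\cosh r=(y^2+\langle\xi\rangle^2)/2y$, where $\langle\xi\rangle^2=1+|\xi|^2$. Integrating over $\langle\xi\rangle\le y\le2\langle\xi\rangle$ gives $a_{x^m}\ge c\langle\xi\rangle^{-m}$ with $c>0$. Hence $a_{x^m}\notin L^p$ when $p\le n/m$.

\section{Scattering by a Potential}\label{sec-scat}

\subsection{The Free Resolvent and the Poisson Operator}
We use the following classical fact, see \cite[Lemma 2.1]{GZ} and \cite[Section 2]{BW}. The resolvent $R_0(\sigma)=(\Delta_{g_0}-\sigma(n-\sigma))^{-1}$, $\re\sigma>\frac n2$, continues holomorphically across $\re\sigma=\frac n2$ as an operator from $C_0^\infty$ to $C^\infty$. With $d=d_{g_0}(w,w')$, its kernel is
\[
c(\sigma)(2\cosh d)^{-\sigma}\,{}_2F_1\Bigl(\frac\sigma2,\frac{\sigma+1}2;\sigma-\frac n2+1;\frac1{\cosh^2d}\Bigr),
\qquad c(\sigma)=\frac{\Gamma(\sigma)}{2\pi^{n/2}\,\Gamma(\sigma-\frac n2+1)} .
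\]
The boundary values $R_\pm=(H-\la^2\mp i0)^{-1}$ are $R_+=R_0(\bar s)$ and $R_-=R_0(s)$. Each is the formal adjoint and the complex conjugate of the other. We normalize the Poisson operator by
\[
\cP\vphi(w)=\gamma_h\int_{\Sn}P(w,\theta)^s\vphi(\theta)\,d\theta,\qquad \gamma_h=\frac{c(s)}{\beta h},\qquad\beta=2^{(n-1)/2}.
\]
Then $(H-\la^2)\cP\vphi=0$, because $(H-\la^2)y^s=0$. Stirling's formula gives
\begin{equation}\label{gamma}
2|\gamma_h|^2=(2\pi h)^{-n}(1+O(h)).
\end{equation}

The function
\[
2x(w)\cosh d=2x(w)+\frac{4|w-w'|^2}{(1+|w|)^2(1-|w'|^2)}
\]
is smooth in $w$ near the boundary and up to it, and equals $1/P(w',\theta)$ at $w=\theta\in\Sn$. So for $F\in C_0^\infty(\Hn)$,
\begin{equation}\label{outgoing}
R_+F=\beta x^{n-s}\bigl(h\,\cP^*F+O(x)\bigr)\quad\text{as }x\to0,
\end{equation}
and this expansion may be differentiated in $r$. Apply Green's formula to $u=R_+F$. Since $\beta^2x^n\sinh^nr\to\beta^22^{-n}=\frac12$,
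\[
\langle u,F\rangle-\langle F,u\rangle=\lim_{r\to\infty}\sinh^nr\int_{\Sn}(\bar u\,\partial_ru-u\,\partial_r\bar u)\,d\theta=ih\|\cP^*F\|^2 .
\]
By polarization,
\begin{equation}\label{stone}
R_+-R_-=ih\,\cP\cP^*\quad\text{on }C_0^\infty(\Hn).
\end{equation}

\begin{lemma}\label{resolvent}
Let $\omega:[0,\infty)\to(0,1]$ be nonincreasing, with $C_\omega=\frac12+2\int_0^\infty\omega^2<\infty$. For $F\in C_0^\infty(\Hn)$ and $\vphi\in L^2(\Sn)$,
\[
\|\omega(r)R_\pm F\|\le4C_\omega h\,\|F/\omega(r)\|,\qquad \|\omega(r)\cP\vphi\|^2\le8C_\omega\|\vphi\|^2 .
\]
\end{lemma}

\begin{proof}
Use the coordinates of Lemma \ref{coordinates} for some $\theta$, with $y=e^\tau$. Multiplication by $e^{-n\tau/2}$ identifies $L^2(\Hn)$ with $L^2(d\tau\,d\xi)$ and $H$ with $-\partial_\tau^2-e^{2\tau}\sum_j\partial_{\xi_j}^2$. In this proof $|\cdot|$ and $(\cdot,\cdot)$ refer to $L^2(d\xi)$, and $v'=\partial_\tau v$. Put $\rho(\tau)=\omega(|\tau|)$, so that $\omega(r)\le\rho$. For $v\in C_0^\infty$ let
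\[
E(\tau)=|v'|^2+\la^2|v|^2,\qquad q(\tau)=e^{2\tau}|\nabla_\xi v|^2,\qquad \Lambda=2\int|(H-\la^2)v|\,|v'|\,d\tau .
\]
Then $(E-q)'+2q=-2\re((H-\la^2)v,v')$. Integrating over $(-\infty,\tau)$ and over $\R$ gives $E\le\Lambda+q$ and $\int q\,d\tau\le\Lambda/2$. Therefore
\begin{equation}\label{energy}
\int\rho^2E\,d\tau\le C_\omega\Lambda .
\end{equation}
Since $C_0^\infty$ is a core for $H$ and $\|v'\|^2\le\langle Hv,v\rangle$, this extends to the domain of $H$.

Take $v=(H-\la^2\mp i\delta)^{-1}F$ with $0<\delta\le\la^2$, and put $J=|\langle F,v\rangle|$. The imaginary and real parts of $\langle F,v\rangle$ give $\delta\|v\|^2\le J$ and $\|v'\|^2\le\la^2\|v\|^2+J$. So $\delta\|v\|\,\|v'\|\le\sqrt2\,\la J$, and
\[
\Lambda\le2\int|F|\bigl(|v'|+\sqrt2\,\la|v|\bigr)d\tau\le4\|F/\rho\|\Bigl(\int\rho^2E\,d\tau\Bigr)^{1/2}.
\]
With \eqref{energy} this yields $\la\|\rho v\|\le4C_\omega\|F/\rho\|$. Letting $\delta\to0$ and using Fatou's lemma proves the first estimate. By \eqref{stone} it implies $\|\cP^*F\|^2\le8C_\omega\|F/\omega(r)\|^2$, and the second estimate follows by duality.
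\end{proof}

\subsection{The Born Approximation}\label{sec-born}
As $V$ is only measurable, we understand \eqref{expansion} in the averaged sense of Agmon and H\"ormander \cite{AH}; see \cite{IK} for the hyperbolic setting. Let $\cD$ be the space of $u\in L^2_{\rm loc}(\Hn)$ for which there are $u_-,u_+\in L^2(\Sn)$, called the incoming and outgoing data, with
\[
\lim_{L\to\infty}\frac1L\int_{r<L}\bigl|u-\beta(x^su_-+x^{n-s}u_+)\bigr|^2\dv=0 .
\]
The common factor $\beta$ does not affect the map $u_-\mapsto u_+$. A solution with a pointwise expansion as in \cite{SB} belongs to $\cD$, so the uniqueness proved below shows that $\cA_V$ is the operator considered there.

\begin{prop}\label{born}
Let $V=x^mW$, with $m>0$ and $W\in L^\infty(\Hn)$ real valued. For small $h$, the equation $(H+V-\la^2)u=0$ has exactly one solution in $\cD$ with any prescribed incoming datum. The operator $\cA_0$ is invertible, $\cT_V$ is unitary, and
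\begin{equation}\label{stationary}
\cT_V=I-ih\,G^*MG,\qquad G=x^{m/2}\cP,
\end{equation}
where $\|G\|\le C$ and $M$ is an operator on $L^2(\Hn)$ with $\|M-W\|\le Ch$.
\end{prop}

\begin{proof}
Give $\cD$ the norm $\|u\|_*^2=\sup_{L\ge1}L^{-1}\int_{r<L}|u|^2\dv$. As $L\to\infty$ these averages tend to $\frac12(\|u_-\|^2+\|u_+\|^2)$. So the data are unique and depend continuously on $u$, and $\cD$ is complete. Summing over shells of unit width gives $\|x^{m/2}u\|\le C\|u\|_*$. Lemma \ref{resolvent} with $\omega=\max(e^{-mr/2},L^{-1/2}\mathbf 1_{r<L})$, for which $C_\omega$ is bounded uniformly in $L$, gives
\[
\|R_\pm F\|_*\le Ch\|x^{-m/2}F\|,\qquad\|\cP\vphi\|_*\le C\|\vphi\| .
\]
In particular $\|G\|\le C$. We record three facts about the free equation.

(i) $R_+$ extends to a map $x^{m/2}L^2\to\cD$ of norm $O(h)$, with $(H-\la^2)R_+F=F$. The incoming datum of $R_+F$ is $0$ and the outgoing one is $h\cP^*F$. This follows from \eqref{outgoing} by density.

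(ii) The free solution $i\cP\vphi$ lies in $\cD$ and has outgoing datum $\vphi$. If $\vphi=h\cP^*F$ with $F\in C_0^\infty$, this follows from \eqref{stone}, because $R_-F$ has outgoing datum $0$. Such $\vphi$ are dense, since $\cP$ is injective. Indeed, $P^s$ is a nonvanishing function of $w$ times $(1-\langle\zeta,\theta\rangle)^{-s}$, where $\zeta=2w/(1+|w|^2)$. No coefficient of this binomial series vanishes, so $\ker\cP$ is orthogonal to all polynomials.

(iii) A free solution in $\cD$ vanishes if either of its data does. Indeed, its coefficient along a spherical harmonic is a constant multiple of the real solution $\psi$ of the radial equation that is regular at $r=0$. The function $v=\psi\sinh^{n/2}r$ satisfies $v''+\la^2v=O(e^{-2r})v$ at infinity. Hence $v=be^{i\la r}+\bar be^{-i\la r}+o(1)$ with $b\neq0$, and the multiple must be zero.

By (ii), (iii) and complex conjugation, the free solutions in $\cD$ are parametrized bijectively by either datum. Thus $\cA_0$ is well defined and invertible.

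By (i), $I+R_+V$ is invertible on $\cD$ for small $h$, preserves incoming data, and satisfies $(H-\la^2)(I+R_+V)=H+V-\la^2$. So it maps the solutions of the perturbed equation bijectively onto the free solutions, which proves existence and uniqueness. If $u+R_+Vu=i\cP\vphi$, then $u_-=\cA_0^{-1}\vphi$, and (i) and (ii) give
\[
\cT_V\vphi=u_+=\vphi-h\cP^*Vu .
\]
Put $B=x^{m/2}R_+x^{m/2}$, so that $\|B\|\le Ch$. Then $(I+BW)x^{m/2}u=iG\vphi$, and \eqref{stationary} holds with $M=W(I+BW)^{-1}$.

Finally, \eqref{stone} gives $M^*-M=M^*(B-B^*)M=ih\,M^*GG^*M$. Hence $\cT_V^*\cT_V=I$, and $\cT_V$ is invertible because $\|\cT_V-I\|\le Ch$.
\end{proof}

\section{The Schatten--von Neumann Estimate}\label{sec-schatten}

Let $\Sigma_k$ be the Schatten--von Neumann class of order $k\ge1$, see \cite{Sim}. We use the rescaled norm
\[
\|A\|_{k,h}=\bigl((2\pi h)^n\Tr|A|^k\bigr)^{1/k}.
\]
If $U\in x^mL^\infty(\Hn)$ is real valued and $m>0$, then $Q_h(U)=\cP^*U\cP$ is a bounded self-adjoint operator on $L^2(\Sn)$, by Lemma \ref{resolvent}. It obeys the same bound \eqref{classical} as $a_U$.

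\begin{lemma}\label{schatten}
For such $U$, and all $k\ge1$ and $\eps>0$, we have $\|Q_h(U)\|_{k,h}\le C_{k,\eps}\,N_{k,\eps}(U)$.
\end{lemma}

\begin{proof}
Assume that the right side is finite, and let $(\vphi_j)$ be orthonormal in $L^2(\Sn)$. By Lemma \ref{resolvent}, each measure $x^\eps|\cP\vphi_j|^2\dv$ has mass at most $C_\eps$. H\"older's inequality for this measure gives
\[
|\langle Q_h(U)\vphi_j,\vphi_j\rangle|^k\le C_\eps^{k-1}\int|x^{-\eps}U|^k\,x^\eps|\cP\vphi_j|^2\dv .
\]
By Bessel's inequality, \eqref{santalo} and \eqref{gamma},
\[
\sum_j|\cP\vphi_j(w)|^2\le|\gamma_h|^2\int_{\Sn}P(w,\theta)^n\,d\theta\le Ch^{-n}.
\]
Therefore $\sum_j|\langle Q_h(U)\vphi_j,\vphi_j\rangle|^k\le Ch^{-n}N_{k,\eps}(U)^k$. This rules out an orthonormal Weyl sequence at any nonzero point, so $Q_h(U)$ is compact. Now take the $\vphi_j$ to be its eigenfunctions.
\end{proof}

\section{The Traces of the Powers of $Q_h(U)$ for $U\in C_0^\infty(\Hn)$}\label{sec-smooth}

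\begin{prop}\label{smooth}
Formula \eqref{moments} holds for all real valued $U\in C_0^\infty(\Hn)$ and all integers $k\ge1$.
\end{prop}

\begin{proof}
The operator $Q_h(U)$ has the smooth kernel $2|\gamma_h|^2K_h$, where
\[
K_h(\theta,\theta')=\frac12\int_{\Hn}U(w)\bigl(P(w,\theta)P(w,\theta')\bigr)^{n/2}e^{i\Phi/h}\dv,
\qquad\Phi=\log\frac{P(w,\theta')}{P(w,\theta)} .
\]
We need a bound and a pointwise limit for $K_h$. As observed in \cite{SB}, the Euclidean gradient of the phase has an explicit length:
\[
|\nabla_w\Phi|=2\left|\frac{w-\theta}{|w-\theta|^2}-\frac{w-\theta'}{|w-\theta'|^2}\right|
=\frac{2|\theta-\theta'|}{|w-\theta|\,|w-\theta'|}\ge\frac{|\theta-\theta'|}2 .
\]
By the mean value theorem, each $w$-derivative of $\Phi/|\theta-\theta'|$ is bounded on the support of $U$, uniformly in $\theta\ne\theta'$. Integration by parts in $w$, with large parameter $|\theta-\theta'|/h$, therefore gives
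\begin{equation}\label{decay}
|K_h(\theta,\theta')|\le C_\ell\bigl(1+d_{\Sn}(\theta,\theta')/h\bigr)^{-\ell}\quad\text{for every }\ell .
\end{equation}
Next, fix $\theta$ and $v,v'\in\theta^\perp$, and let $\exp_\theta$ be the exponential map of $\Sn$. At the pair of points $(\exp_\theta hv,\exp_\theta hv')$, the quotient $\Phi/h$ tends to $\langle v'-v,\nabla_\theta\log P(w,\theta)\rangle$. By dominated convergence and \eqref{slice},
\begin{equation}\label{local}
\lim_{h\to0}K_h(\exp_\theta hv,\exp_\theta hv')=\widehat a_U(\theta,v-v').
\end{equation}

In view of \eqref{gamma}, $(2\pi h)^n\Tr Q_h(U)^k$ is $1+O(h)$ times
\[
(2\pi h)^{-n(k-1)}\int_{(\Sn)^k}K_h(\theta,\theta_1)K_h(\theta_1,\theta_2)\cdots K_h(\theta_{k-1},\theta)\,d\theta_1\cdots d\theta_{k-1}\,d\theta .
\]
(For $k=1$ the integrand is $K_h(\theta,\theta)=\widehat a_U(\theta,0)$, and we are done.) Substitute $\theta_j=\exp_\theta hv_j$, with $|v_j|<\pi/h$. Then
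\[
d\theta_j=h^n\Bigl(\frac{\sin h|v_j|}{h|v_j|}\Bigr)^{n-1}dv_j,
\]
where the factor in parentheses is at most $1$ and tends to $1$. The powers of $h$ cancel. The closed polygon with vertices $\theta,\theta_1,\dots,\theta_{k-1}$ has length at least $h\max_j|v_j|$. So by \eqref{decay} the integrand is bounded by $C(1+\max_j|v_j|)^{-\ell}$, which is integrable for $\ell>n(k-1)$. By \eqref{local} and dominated convergence, the limit is
\[
(2\pi)^{-n(k-1)}\int_{\Sn}(\widehat a_U*\dots*\widehat a_U)(\theta,0)\,d\theta=\iint a_U^k\,d\xi\,d\theta .
\]
Here the convolution has $k$ factors and is taken in $v$, and the equality is the convolution theorem for $a_U(\theta,\cdot)\in C_0^\infty(\theta^\perp)$.
\end{proof}

\section{The Proof of Theorem \ref{main}}\label{sec-general}

Let $V=x^mW$, and let $h$ be small. By Proposition \ref{born},
\[
A_h:=\frac{\cT_V-I}{ih}=-Q_h(V)-G^*(M-W)G
\]
is a normal operator with $\|A_h\|\le C$.

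Fix an integer $k>n/m$, and choose $\eps>0$ with $(m-\eps)k>n$. Then $N_{k,\eps}(x^m)$ and $N_{k,\eps}(V)$ are finite. Since $G^*G=Q_h(x^m)$, H\"older's inequality for the classes $\Sigma_k$ and Lemma \ref{schatten} give
\[
\|G^*(M-W)G\|_{k,h}\le\|M-W\|\,\|Q_h(x^m)\|_{k,h}\le Ch .
\]
In particular $A_h$ is compact and $\|A_h\|_{k,h}\le C$.

Given $0<\delta\le1$, choose a real valued $U\in C_0^\infty(\Hn)$ with $N_{k,\eps}(V-U)\le\delta$. By Lemma \ref{schatten} and \eqref{classical},
\[
\|A_h+Q_h(U)\|_{k,h}\le C(h+\delta),\qquad\|a_V-a_U\|_{L^k}\le C\delta,
\]
with $C$ independent of $\delta$ and $U$. The identity $Y^k-Z^k=\sum_{j=0}^{k-1}Y^j(Y-Z)Z^{k-1-j}$ and H\"older's inequality imply
\[
(2\pi h)^n|\Tr Y^k-\Tr Z^k|\le k\,\|Y-Z\|_{k,h}\max\bigl(\|Y\|_{k,h},\|Z\|_{k,h}\bigr)^{k-1},
\]
and the corresponding inequality holds for functions in $L^k$. Apply these to the pair $A_h$, $-Q_h(U)$ and to the pair $-a_V$, $-a_U$. Let $h\to0$, using Proposition \ref{smooth}, and then let $\delta\to0$. We obtain
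\[
\lim_{h\to0}\,(2\pi h)^n\Tr A_h^k=\iint(-a_V)^k\,d\xi\,d\theta .
\]

The eigenvalues of $A_h$ are $\alpha_j=(e^{i\kappa_j}-1)/ih$. They are uniformly bounded, so $\kappa_j=O(h)$ and $\kappa_j/h=\alpha_j(1+O(h))$, uniformly in $j$. As $A_h$ is normal, $(2\pi h)^n\sum_j|\alpha_j|^k=\|A_h\|_{k,h}^k\le C$. Hence, for every integer $k>n/m$,
\begin{equation}\label{final}
\langle\mu_h,|t|^k\rangle\le C_k,\qquad\lim_{h\to0}\langle\mu_h,t^k\rangle=\iint(-a_V)^k\,d\xi\,d\theta .
\end{equation}

Now let $f=t^pf_0$. We have $|a_V|\le\|W\|_{L^\infty}/m$, so one compact interval contains the values of $-a_V$ and all the $\kappa_j/h$. Choose a polynomial $q$ with $|f_0-q|\le\delta$ on this interval. By \eqref{final}, formula \eqref{limit} holds for $t^pq$. Replacing $t^pq$ by $f$ changes $\langle\mu_h,\cdot\rangle$ by at most $\delta C_p$, and changes the integral by at most $\delta\|a_V\|_{L^p}^p$. Letting $\delta\to0$ proves \eqref{limit}.

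The last two assertions of the theorem are special cases: a bounded potential with compact support lies in $x^mL^\infty$ for $m>n$, and $f(t)/t^p$ is continuous for every $p$ when $f\in C_0^\infty(\R\setminus0)$. \qed

\end{document}
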